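\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\vac}{\mathbf 1}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bershadsky-Polyakov modules at integer levels]{A direct classification of irreducible modules for Bershadsky-Polyakov algebras at integer levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adamovi\'c and Kontrec which classifies the irreducible ordinary modules for the simple Bershadsky-Polyakov algebra $\W_k$ at integer levels $k\ge -1$. For each module on their list, we show that the quotient of the universal algebra by the annihilator of the module is simple. This comes down to one equation with four non-negative terms. The proof uses only the commutation relations and basic facts about highest weight modules.
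\end{abstract}
\maketitle

\section{Introduction}

The Bershadsky-Polyakov algebra $\W^k=\W^k(sl_3,f_\theta)$ (\cite{Ber}, \cite{Pol}) is the minimal quantum hamiltonian reduction of the affine vertex algebra of $sl_3$ (cf. \cite{KW}). Irreducible modules for its simple quotient $\W_k$ were classified by T. Arakawa \cite{A1} for $k+3/2\in\Z_{\ge0}$. Z. Fehily, K. Kawasetsu and D. Ridout \cite{FKR} found the irreducible highest weight modules at all admissible non-integral levels. Both papers obtain these modules by reduction from $L_k(sl_3)$, which fails for $k\in\Z_{\ge0}$ because $L_k(sl_3)$ then reduces to zero. The inverse reduction method of \cite{AKR} also excludes these levels.

\subsection*{Classification of irreducible representations}

Let $L(x,y)$ be the irreducible $\W^k$--module of highest weight $(x,y)$ (cf. Section \ref{hw}). The polynomials $h_i$ of \cite{A1} can be written as
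\begin{equation}\label{h}
h_i(x,y)=(k+3)y+(2k+3)x-3x(x+i-1)+(i-1)(k+2-i).
\end{equation}
Put
$$\mathcal S_k=\{(x,y)\in\C^2 \mid h_i(x,y)=0 \text{ for some integer } 1\le i\le k+2\}.$$
D. Adamovi\'c and A. Kontrec proved the following result.

\begin{theorem}[\cite{AK1}, \cite{AK2}]\label{main}
Let $k\in\Z$, $k\ge-1$. Then $L(x,y)$ is a $\W_k$--module if and only if $(x,y)\in\mathcal S_k$. These modules are ordinary, and every irreducible ordinary $\W_k$--module is isomorphic to one of them.
\end{theorem}

The necessity of the condition, and the cases $k=-1,0$, are in \cite{AK1}. The main difficulty is sufficiency: the whole maximal ideal of $\W^k$ must be shown to act trivially on $L(x,y)$. The only proof for general $k$ that we know is the one in \cite{AK2}. It computes the highest weights and top dimensions along the spectral flow orbit of the vacuum, and obtains the curves $h_1=0$ and $h_{k+2}=0$ by a Zariski density argument in the Zhu algebra. It then repeats both steps for each remaining curve, starting from its intersection with $h_{k+2}=0$.

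We treat each $M=L(x,y)$ with $(x,y)\in\mathcal S_k$ by itself, and all of them in the same way. Let $V=\W^k/\Ann(M)$, and let $u\in V$ be a singular vector of charge $q$ and conformal weight $\Delta$. Suppose that $q\le0$ (the other case is symmetric), and let $j$ be the length of the string $u,\,G^+_0u,\,(G_0^+)^2u,\dots$.
\begin{itemize}
\item The field $G^+(z)^{k+2}$ vanishes on $M$, hence on $V$. So $j\le k+2$.
\item The zero mode of $u$ is non-zero on the top space of $M$, where $G^+_0$ is a single Jordan block. This forces $j\ge|q|+1$.
\item The highest weight of $u$ is a zero of $h_j$, which means that
$$2\Delta+(k+1)\left(\Delta-\tfrac32|q|\right)+(j-1)(k+2-j)+3|q|(j-1-|q|)=0.$$
\end{itemize}
All four terms are non-negative, so $\Delta=0$. Therefore $V$ is simple, and $M$ is a $\W_k$--module. No spectral flow, Zhu algebra, density argument or auxiliary family of modules is needed.

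\subsection*{Relation to earlier work}

Three of our lemmas are known, and we include their short proofs to make the paper self-contained. Lemma \ref{string} is taken from \cite{A1}, which follows S. P. Smith \cite{S}. Lemma \ref{sing} and its consequence, Proposition \ref{nec}, are from \cite[Section 8]{AK1}. Lemma \ref{zero} is an elementary case of the principle of Y. Zhu and I. Frenkel (\cite{Z}, \cite{FZ}) that a singular vector is detected on top spaces.

Proving simplicity by restricting the weight of a possible singular vector is a familiar method (see e.g. \cite{AM}). The equation $h_j=0$ is an $sl_3$ analogue of the trace identity of S. Jin, which is applied in \cite{ACKLS} to minimal $\W$--algebras of type $D$ at integer levels. What we add is the use of the quotient by $\Ann(M)$, and the lower bound on $j$ which holds there (Lemma \ref{bound}). The duality between $\W_1$ and $L_{-5/4}(osp(1|2))$, also proved in \cite{AK2}, is a separate result which we do not discuss.

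\subsection*{Setup}
\begin{itemize}
\item Throughout, $k$ is an integer with $k\ge-1$.
\item The eigenvalues of $J_0$, $L_0$ and $L(0)=L_0-\frac12J_0$ are called \emph{charge}, \emph{conformal weight} and \emph{degree}, respectively.
\item Modes and highest weights are labelled as in \cite{AK2}.
\end{itemize}

\section{Preliminaries}

Let $V$ be a vertex operator algebra which is $\Z_{\ge0}$--graded by $L(0)$. For $a\in V$ of degree $d_a$ we write
$$Y(a,z)=\sum_{n\in\Z}a_{(n)}z^{-n-1}=\sum_{n\in\Z}a(n)z^{-n-d_a},$$
so that $a(n)$ lowers the degree by $n$. In this notation the commutator formula is
\begin{equation}\label{comm}
[a(n),b(r)]=\sum_{t\ge0}\binom{n+d_a-1}{t}\,(a_{(t)}b)(n+r).
\end{equation}

A $V$--module $M$ is \emph{ordinary} if $L(0)$ acts on it semisimply, with finite-dimensional eigenspaces and with eigenvalues bounded below in each coset of $\Z$. The \emph{annihilator}
$$\Ann(M)=\{b\in V\mid Y_M(b,z)=0\}$$
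is an ideal of $V$, and $M$ is a module for $V/\Ann(M)$.

\section{Bershadsky-Polyakov algebra $\W^k(sl_3,f_\theta)$}

\subsection{Generators and relations}

The vertex algebra $\W^k$ is freely generated by a Virasoro field $T(z)=\sum L_nz^{-n-2}$ and fields $J(z)=\sum J_nz^{-n-1}$, $G^\pm(z)=\sum G^\pm_nz^{-n-1}$. The remaining relations are (cf. \cite{KW}, \cite{AK1})
\begin{gather*}
[J_m,J_n]=\tfrac{2k+3}{3}\,m\,\delta_{m+n,0},\qquad [J_m,G^\pm_n]=\pm G^\pm_{m+n},\qquad [G^\pm_m,G^\pm_n]=0,\\
[L_m,J_n]=-nJ_{m+n},\qquad [L_m,G^\pm_n]=\left(\tfrac{m+1}{2}-n\right)G^\pm_{m+n},\\
\begin{split}
[G^+_m,G^-_n]={}&3(J^2)_{m+n-1}+\tfrac32(k+1)(m-n)J_{m+n-1}-(k+3)L_{m+n-1}\\
&+(k+1)(2k+3)\tbinom m2\delta_{m+n,1},
\end{split}
\end{gather*}
where ${:}J(z)^2{:}=\sum(J^2)_nz^{-n-2}$. They are preserved by the automorphism
$$\sigma:\quad T\mapsto T,\quad J\mapsto-J,\quad G^+\mapsto G^-,\quad G^-\mapsto-G^+.$$

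The generators $J,G^\pm,T$ have conformal weights $1,\frac32,2$ and charges $0,\pm1,0$. Hence, in $\W^k$ and in its quotients, the space of conformal weight $0$ is $\C\vac$, and a non-zero vector of charge $q$ and conformal weight $\Delta$ satisfies
\begin{equation}\label{cone}
q\in\Z,\qquad \Delta\ge\tfrac32|q|.
\end{equation}

The elements of $\mathcal G=\{J,G^+,G^-,T\}$ have degrees $1,1,2,2$. Thus
$$J(n)=J_n,\quad G^+(n)=G^+_n,\quad G^-(n)=G^-_{n+1},\quad T(n)=L_n.$$
We call the operators $a(n)$ with $a\in\mathcal G$, $n>0$, the \emph{positive modes}, and we set
$$E=G^+(0)=G^+_0,\qquad F=G^-(0)=G^-_1.$$

\subsection{Highest weight modules}\label{hw}

A non-zero vector in a $\W^k$--module is \emph{singular} if it is an eigenvector for $J_0$ and $L_0$ and is killed by $J_n,L_n,G^\pm_n$ for all $n\ge1$, that is, by $F$ and the positive modes. For each $(x,y)\in\C^2$ there is a unique irreducible module $L(x,y)$ generated by a singular vector $v$ of charge $x$ and degree $y$ (cf. \cite{KW}, \cite{A1}). In particular, $\W_k=L(0,0)$.

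We shall use the standard Poincar\'e--Birkhoff--Witt spanning property. If $w$ is killed by the positive modes, then the submodule generated by $w$ is spanned by the vectors
$$a^1(-n_1)\cdots a^r(-n_r)\,E^\alpha F^\beta J_0^\gamma L_0^\delta\,w\qquad(a^t\in\mathcal G,\ n_t>0).$$
Indeed, reordering a monomial produces only terms in which the generators have smaller total conformal weight. For $n>0$ the operators $a(-n)$ raise both degree and conformal weight, while $E$ preserves degree and raises conformal weight. So the irreducible module $M=L(x,y)$ has the following properties, where $M(p)$ is its subspace of degree $y+p$.
\begin{itemize}
\item[(P1)] $M=\bigoplus_{p\ge0}M(p)$, and the top space $M(0)$ is spanned by the vectors $E^nv$. For $p>0$, $M(p)$ is the sum of the spaces $a(-n)M(p-n)$ with $a\in\mathcal G$, $1\le n\le p$.
\item[(P2)] For $p>0$, no non-zero vector of $M(p)$ is killed by all positive modes.
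\item[(P3)] Every singular vector of $M$ is a multiple of $v$.
\end{itemize}

\begin{lemma}[cf. \cite{A1}]\label{string}
Let $w$ be a singular vector of charge $q$ and conformal weight $\Delta$ in a $\W^k$--module.
\begin{itemize}
\item[(1)] $FE^nw=n\,h_n(q,\Delta-\frac q2)\,E^{n-1}w$ for all $n\ge1$.
\item[(2)] Fix a sign. If $j$ is the least integer with $(G_0^\pm)^jw=0$, then
$$h_j\left(\pm q,\Delta\mp\tfrac q2\right)=0.$$
\end{itemize}
\end{lemma}

\begin{proof}
We have $[F,E]=-3(J^2)_0+(2k+3)J_0+(k+3)L(0)$. The vector $E^rw$ is killed by $J_m$ for $m>0$, so $[F,E]$ acts on it by the scalar
$$-3(q+r)^2+(2k+3)(q+r)+(k+3)\left(\Delta-\tfrac q2\right).$$
Summing over $0\le r<n$ gives (1), and hence (2) for the upper sign. For the lower sign, twist the module by $\sigma$.
\end{proof}

\section{Irreducible $\W_k$--modules for $k+2\in\Z_{\ge1}$}

\subsection{Singular vectors and the necessary condition}

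\begin{lemma}[cf. \cite{AK1}]\label{sing}
The vectors $s^\pm=(G^\pm_{-1})^{k+2}\vac$ are singular in $\W^k$.
\end{lemma}

\begin{proof}
Put $s_n=(G^-_{-1})^n\vac$ and $P=3J_{-1}+L_{-1}$. For $m\ge1$ we have $G^-_ms_n=0$, and also $J_ms_n=L_ms_n=0$ by (\ref{cone}). We claim that
\begin{equation}\label{rec}
G^+_1s_n=n(k+2-n)\,Ps_{n-1}\qquad(n\ge1).
\end{equation}
For $n=1$ this is the relation $G^+_1G^-=3(k+1)J$. The commutation relations give
\begin{align*}
[G^+_1,G^-_{-1}]s_n&=\big(3(k+1-2n)J_{-1}-(k+3)L_{-1}\big)s_n,\\
n\,G^-_{-1}Ps_{n-1}&=(nP+2L_{-1})s_n,
\end{align*}
where the second line uses $[P,G^-_{-1}]=-2G^-_{-2}$ and $L_{-1}s_n=nG^-_{-2}s_{n-1}$. Assume (\ref{rec}) for $n$, and add $k+2-n$ times the second line to the first. We get
$$G^+_1s_{n+1}=\big(n(k+2-n)+k+1-2n\big)Ps_n=(n+1)(k+1-n)Ps_n,$$
which proves (\ref{rec}).

So $s^-=s_{k+2}$ is killed by $G^+_1$, and therefore by $G^+_{m+1}=[J_m,G^+_1]$ for $m\ge1$. Hence $s^-$ is singular, and so is $s^+=(-1)^k\sigma(s^-)$.
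\end{proof}

For either sign the modes $G^\pm_n$ commute with each other, so $Y(s^\pm,z)=G^\pm(z)^{k+2}$ on every module. If $G^\pm_nw=0$ for all $n>m$, it follows that
\begin{equation}\label{lead}
Y(s^\pm,z)w=z^{-(m+1)(k+2)}\big((G^\pm_m)^{k+2}w+O(z)\big).
\end{equation}

\begin{proposition}[cf. \cite{AK1}]\label{nec}
If $L(x,y)$ is a $\W_k$--module, then $(x,y)\in\mathcal S_k$.
\end{proposition}

\begin{proof}
By Lemma \ref{sing} and (P3), the image of $s^+$ in $\W_k=L(0,0)$ is zero. Then (\ref{lead}) with $m=0$ gives $E^{k+2}v=0$, and Lemma \ref{string}(2) applies.
\end{proof}

\subsection{Zero modes of singular vectors}

From now on we fix $(x,y)\in\mathcal S_k$ and put
$$M=L(x,y),\qquad V=\W^k/\Ann(M).$$
Let $i\le k+2$ be the least positive integer with $h_i(x,y)=0$. By Lemma \ref{string}(1), the vector $E^iv\in M(0)$ is killed by $F$, so it is zero by (P3). By the same lemma, $FE^nv$ is a non-zero multiple of $E^{n-1}v$ for $1\le n<i$. Hence $v,Ev,\dots,E^{i-1}v$ is a basis of $M(0)$, and $M$ is ordinary by (P1). Moreover,
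\begin{equation}\label{cyclic}
M(0)=\C[E]\,v^+=\C[F]\,v^-,\qquad E^{k+2}=F^{k+2}=0\ \text{ on } M(0),
\end{equation}
where $v^+=v$ and $v^-=E^{i-1}v$ are the basis vectors of lowest and highest charge.

\begin{lemma}\label{zero}
If $u\in V$ is singular, then $u(0)$ is non-zero on $M(0)$.
\end{lemma}

\begin{proof}
For $a\in\mathcal G$ we have $a_{(t)}u=0$ when $t\ge2$, and $a_{(1)}u=c_au$ for a scalar $c_a$. So (\ref{comm}) gives
\begin{equation}\label{primary}
[a(n),u(r)]=[a(0),u(n+r)]+n\,c_a\,u(n+r)\qquad(n,r\in\Z).
\end{equation}

Suppose that $u(0)M(0)=0$. Then $u(-p)M(0)=0$ for all $p\le0$, and we extend this to $p>0$ by induction. For $w\in M(0)$ and $n>0$, the induction hypothesis and (\ref{primary}) give
$$a(n)u(-p)w=[a(n),u(-p)]w=0.$$
Hence $u(-p)w=0$ by (P2). Thus all modes of $u$ vanish on $M(0)$.

If all modes of $u$ vanish on $M(p)$, then by (\ref{primary}) they also vanish on each $a(-n)M(p)$. By (P1) they vanish on $M$. This means that $u=0$ in $V$, a contradiction.
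\end{proof}

The next lemma is the key step.

\begin{lemma}\label{bound}
Let $u\in V$ be singular of charge $q$, and fix a sign. Then there is a least integer $j$ with $(G^\pm_0)^ju=0$, and
$$1\mp q\le j\le k+2.$$
\end{lemma}

\begin{proof}
By (\ref{lead}), with $m=0$ for $s^+$ and $m=1$ for $s^-$, the modes $s^+(0)$ and $s^-(0)$ act on $M(0)$ as $E^{k+2}$ and $F^{k+2}$. Both are zero by (\ref{cyclic}). So Lemmas \ref{sing} and \ref{zero} show that the images of $s^+$ and $s^-$ in $V$ vanish. Applying (\ref{lead}) with $m=0$ to $u\in V$, we get $(G_0^\pm)^{k+2}u=0$. This is the upper bound.

Put $u^r=(G^\pm_0)^ru$. This vector has charge $q\pm r$ and is killed by $G^\pm_t$ for $t\ge1$, so (\ref{comm}) gives
$$[G^\pm(0),u^r(0)]=u^{r+1}(0).$$
By Lemma \ref{zero}, there is a largest $r$, with $0\le r\le j-1$, such that $u^r(0)$ is non-zero on $M(0)$. On $M(0)$ this operator commutes with $G^\pm(0)$. By (\ref{cyclic}), $v^\pm$ is a cyclic vector for $G^\pm(0)$, and therefore $u^r(0)v^\pm\ne0$.

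For the upper sign this gives $q+r\ge0$, since $v^+$ has the lowest charge in $M(0)$. For the lower sign it gives $q-r\le0$, since $v^-$ has the highest charge. In both cases $\mp q\le r\le j-1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{theorem}\label{simple}
The vertex algebra $V$ is simple. Hence $L(x,y)$ is an irreducible ordinary $\W_k$--module for every $(x,y)\in\mathcal S_k$.
\end{theorem}

\begin{proof}
Let $I$ be a non-zero ideal of $V$. It is stable under $J_0$ and $L_0$, so it contains a common eigenvector $u$ of least conformal weight, and this vector is singular. Let $q$ be its charge and $\Delta$ its conformal weight. Choose the sign so that $\pm q=-|q|$, and let $j$ be as in Lemma \ref{bound}. Then
\begin{equation}\label{range}
|q|+1\le j\le k+2.
\end{equation}
Lemma \ref{string}(2) gives $h_j(-|q|,\Delta+\frac12|q|)=0$. By (\ref{h}), this is the equation
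\begin{equation}\label{key}
2\Delta+(k+1)\left(\Delta-\tfrac32|q|\right)+(j-1)(k+2-j)+3|q|\,(j-1-|q|)=0.
\end{equation}
The first two terms are non-negative by (\ref{cone}), since $k\ge-1$. The last two are non-negative by (\ref{range}). Hence $\Delta=0$, so $\vac\in I$ and $I=V$. Thus $V$ is the unique simple quotient $\W_k$ of $\W^k$.
\end{proof}

It remains to note that every irreducible ordinary $\W_k$--module is some $L(x,y)$. Its degrees lie in one coset of $\Z$, so it has a finite-dimensional subspace of lowest degree. In this subspace, take a $J_0$--eigenvector whose eigenvalue has least real part. It is killed by $F$ and by the positive modes, so it is singular. Together with Proposition \ref{nec} and Theorem \ref{simple}, this proves Theorem \ref{main}. \qed

\begin{remark}
The list is the same if ordinary modules are defined using $L_0$ in place of $L(0)$. Every $L(x,y)$ is ordinary in that sense by the spanning property. Conversely, any $J_0$--eigenvector of lowest conformal weight is singular.
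\end{remark}

\begin{thebibliography}{99}

\bibitem{AKR} D. Adamovi\'c, K. Kawasetsu, D. Ridout, \emph{Weight module classifications for Bershadsky--Polyakov algebras}, arXiv:2303.03713.

\bibitem{AK1} D. Adamovi\'c, A. Kontrec, \emph{Classification of irreducible modules for Bershadsky-Polyakov algebra at certain levels}, J. Algebra Appl. 20 (2021); arXiv:1910.13781.

\bibitem{AK2} D. Adamovi\'c, A. Kontrec, \emph{Bershadsky-Polyakov vertex algebras at positive integer levels and duality}, Transform. Groups, doi:10.1007/s00031-022-09721-z; arXiv:2011.10021.

\bibitem{A1} T. Arakawa, \emph{Rationality of Bershadsky-Polyakov vertex algebras}, Comm. Math. Phys. 323 (2013), 627--633.

\bibitem{ACKLS} T. Arakawa, T. Creutzig, A. Kontrec, A. Linshaw, V. Sopin, \emph{Logarithmic minimal W-algebras of type D}, arXiv:2612.15601.

\bibitem{AM} T. Arakawa, A. Moreau, \emph{Joseph ideals and lisse minimal W-algebras}, J. Inst. Math. Jussieu 17 (2018); arXiv:1506.00710.

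\bibitem{Ber} M. Bershadsky, \emph{Conformal field theories via Hamiltonian reduction}, Comm. Math. Phys. 139 (1991), 71--82.

\bibitem{FKR} Z. Fehily, K. Kawasetsu, D. Ridout, \emph{Classifying relaxed highest-weight modules for admissible-level Bershadsky--Polyakov algebras}, Comm. Math. Phys. 385 (2021), 859--904.

\bibitem{FZ} I. B. Frenkel, Y. Zhu, \emph{Vertex operator algebras associated to representations of affine and Virasoro algebras}, Duke Math. J. 66 (1992), 123--168.

\bibitem{KW} V. G. Kac, M. Wakimoto, \emph{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. 185 (2004), 400--458.

\bibitem{Pol} A. M. Polyakov, \emph{Gauge transformations and diffeomorphisms}, Internat. J. Modern Phys. A 5 (1990), 833--842.

\bibitem{S} S. P. Smith, \emph{A class of algebras similar to the enveloping algebra of $sl(2)$}, Trans. Amer. Math. Soc. 322 (1990), 285--314.

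\bibitem{Z} Y. Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. 9 (1996), 237--302.

\end{thebibliography}

\end{document}
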